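\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the invariance of the Gibbs measure for the cubic wave equation on the unit ball of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of de Suzzoni's theorem that the radial cubic wave equation on the unit ball of $\R^3$ has an almost surely defined global flow which preserves the Gibbs measure. The analytic part is the convergence in operator norm of the truncated Duhamel operators, which follows from the orthogonality in time of the functions $\sin n\pi t$. The probabilistic part is one moment bound. No local existence theory and no globalization argument are needed.
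\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to simplify the proof of the main theorem of de Suzzoni \cite{dS}, including the global existence result of Burq and Tzvetkov \cite{BT2} on which it rests.

Let $B$ be the unit ball of $\R^3$. We consider real radial solutions of
\begin{equation}\label{real}
\partial_t^2 f-\Delta f+f^3=0\quad\text{on }\R\times B,\qquad f|_{\R\times\partial B}=0 .
\end{equation}
With $H=\sqrt{-\Delta}$ and $u=f-iH^{-1}\partial_t f$, the Cauchy problem becomes
\begin{equation}\label{compl}
i\partial_t u+Hu+H^{-1}(\Re u)^3=0,\qquad u|_{t=0}=u_0 .
\end{equation}
The linear flow is $S(t)=e^{itH}$. The functions
\[
e_n(x)=\frac{\sin n\pi|x|}{\sqrt{2\pi}\,|x|},\qquad n\ge1,
\]
form an orthonormal basis of the radial functions in $L^2(B)$, and $He_n=n\pi e_n$. We write $H^s$ for the space of series $\sum c_ne_n$ with $\sum(n\pi)^{2s}|c_n|^2<\infty$.

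Fix $\sigma<\frac12$. Let $g_n$ be complex random variables whose real and imaginary parts are all independent with law $\mathcal N(0,1)$. Let $\mu$ be the law of $\sum_n\frac{g_n}{n\pi}e_n$, a series which converges in $L^2(\Omega;H^\sigma)$. The Gibbs measure is
\[
d\rho(u)=G(u)\,d\mu(u),\qquad G(u)=\exp\Big(-\frac14\int_B(\Re u)^4\,dx\Big).
\]
A set is called $\rho$-measurable if it belongs to the $\rho$-completion of the Borel $\sigma$-algebra of $H^\sigma$. Strong solutions are those of Definition \ref{defsol}: they are continuous in $H^\sigma$, and their real part is locally in $L^p_{t,x}$ for some $p>4$.

\begin{theo}[Burq--Tzvetkov, de Suzzoni]\label{main}
There is a set $\Pi\subseteq H^\sigma$, of full measure for $\rho$ and for $\mu$, with the following properties.
\begin{enumerate}
\item[(i)] For every $u_0\in\Pi$, equation \eqref{compl} has a global strong solution $u(t)=\psi(t)u_0$. Every strong solution with datum $u_0$ is a restriction of $u$. Moreover, for all $p<6$ and $s<1$,
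\[
\Re u\in L^p_{\rm loc}(\R;L^p(B)),\qquad u-S(\cdot)u_0\in C(\R;H^s).
\]
\item[(ii)] The maps $\psi(t)$ form a one-parameter group of bijections of $\Pi$.
\item[(iii)] For every $\rho$-measurable $A\subseteq\Pi$ and every $t\in\R$, the set $\psi(t)A$ is $\rho$-measurable and
\[
\rho(\psi(t)A)=\rho(A).
\]
\end{enumerate}
\end{theo}

In fact $\Pi$ is Borel and $\psi(t)$ maps Borel sets to Borel sets (Remark \ref{borel}).

\smallskip

The original proof follows the scheme of Bourgain \cite{Bo}, which was applied to subcubic waves on the ball in \cite{BT1}. In \cite{BT2}, local solutions are built from Strichartz estimates and then extended by means of large deviation bounds and an iteration over short time intervals. This requires smooth spectral cut-offs that are bounded on $L^p$. The paper \cite{dS} adds the invariance of $\mu$ under $S(t)$, a local uniform approximation of the flow, a local invariance result, and a second iteration in time. Xu \cite{Xu} later transferred the theorem to H\"older spaces.

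The closest earlier argument is that of Bourgain and Bulut \cite[Section 4]{BB}, and we borrow its main idea. They use the invariant measures of the Galerkin systems to bound space-time norms of the Galerkin solutions, and then compare two such solutions directly. Their comparison takes place in $X^{s,b}$ spaces, on time intervals that shrink as the truncation is removed, and relies on tail estimates. It gives almost sure convergence of the whole sequence for all subquintic powers, which is more than we need, but it does not give a uniqueness class. Moment bounds obtained from invariance are also the basis of the compactness method of \cite{AC,BTT}, which yields solutions without uniqueness.

What shortens the proof here is the following observation. The real part of a solution and its Galerkin approximations satisfy
\[
f+Kf^3=z,\qquad f_N+K_Nf_N^3=z_N ,
\]
where $z,z_N$ are free waves, $K$ is the Duhamel operator and $K_N$ is its sharp frequency truncation. For $4<p<6$, a direct computation on the kernel shows that $K_N\to K$ \emph{in operator norm} from $L^{p/3}_{t,x}$ to $L^p_{t,x}$. Since $K$ is causal, the map $f\mapsto f+Kf^3$ has a Lipschitz inverse on each ball of $L^p_{t,x}$, over a time interval of any length. Hence $(f_N)$ is Cauchy in measure as soon as it is bounded in measure, and boundedness follows from Liouville's theorem. The size of the Lipschitz constant plays no role, so neither rates nor tail estimates are needed. Existence, uniqueness and invariance then follow at once.

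Apart from elementary measure theory and the inequalities of H\"older, Minkowski and Young, the proof of Theorem \ref{main} uses only Liouville's theorem and the Sobolev embedding. It does not give the logarithmic growth bound of \cite{BT2}, which is not part of the theorem of \cite{dS}.

\paragraph{Plan of the paper.} Section 2 defines the solutions, the finite dimensional problems and their invariant measures. Section 3 proves the estimate on $K_N$ and deduces uniqueness and the convergence of the approximate flows. Section 4 builds the set $\Pi$ and passes to the limit in the finite dimensional invariance.

\section{The cubic NLW and its approximations}

\subsection{Setting}

All functions are radial in $x$, and $\|\cdot\|_r$ is the norm of $L^r(B)$. Replacing $dx$ by a constant multiple such as $r^2dr$, with $e_n$ normalized accordingly, changes nothing below. Throughout,
\[
4<p<6,\qquad q=\frac p{p-3}\in(2,4),
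\]
so that $q$ is the exponent conjugate to $p/3$. We use the Sobolev embedding $H^a\subseteq L^q(B)$, where $a=\frac32-\frac3q\in(0,\frac34)$, in its dual form
\begin{equation}\label{sob}
\|H^{-1}g\|_{H^{s(p)}}\le C\|g\|_{p/3},\qquad s(p)=1-a=\frac52-\frac9p .
\end{equation}
Note that $s(p)\to1$ as $p\to6$.

\begin{definition}\label{defsol}
Let $I$ be an interval containing $0$. A \emph{strong solution} of \eqref{compl} on $I$ is a function $u\in C(I;H^\sigma)$ such that $f=\Re u$ belongs to $L^p_{\rm loc}(I;L^p(B))$ for some $p\in(4,6)$ and
\begin{equation}\label{duh}
u(t)=S(t)u_0+W[f](t),\qquad W[f](t)=i\int_0^tS(t-\tau)H^{-1}f(\tau)^3\,d\tau .
\end{equation}
\end{definition}

By \eqref{sob}, $W$ is continuous from $L^p(J\times B)$ to $C(J;H^{s(p)})$ for every compact interval $J\ni0$. The real part of \eqref{duh} reads
\begin{equation}\label{realduh}
f+Kf^3=\Re S(\cdot)u_0,\qquad Kg(t)=\int_0^t\frac{\sin((t-\tau)H)}{H}\,g(\tau)\,d\tau .
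\end{equation}

The range $4<p<6$ comes from the next lemma.

\begin{lemma}\label{series}
The series $\sum_n n^{-2}\|e_n\|_p^2$ and $\sum_n n^{-2}\|e_n\|_p^2\|e_n\|_q^2$ converge.
\end{lemma}

\begin{proof}
Since $|e_n(x)|\le C\min(n,|x|^{-1})$, we have $\|e_n\|_r\le C_r\,n^{1-3/r}$ for $r>3$. The general term of the first series is thus $O(n^{-6/p})$, and $6/p>1$.

Both $\frac1p+\frac13$ and $\frac1p+\frac1q=1-\frac2p$ exceed $\frac12$. So we can choose $r>\max(3,q)$ with $\frac1p+\frac1r>\frac12$. As $\|e_n\|_q\le C\|e_n\|_r$, the general term of the second series is $O(n^{2-6/p-6/r})$, and this exponent is less than $-1$.
\end{proof}

\subsection{Finite dimensional problems}

Let $P_N$ be the orthogonal projection onto the complex span $E_N$ of $e_1,\dots,e_N$, with $P_0=0$. For $u_0\in H^\sigma$, let $u_N(t)\in E_N$ solve
\begin{equation}\label{gal}
i\partial_tu_N+Hu_N+H^{-1}P_N(\Re u_N)^3=0,\qquad u_N(0)=P_Nu_0 .
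\end{equation}
We regard $u_N$, $f_N=\Re u_N$ and $z_N(t)=\Re S(t)P_Nu_0$ as functions of $u_0$. Put
\[
G_N(u_0)=G(P_Nu_0),\qquad d\rho_N=G_N\,d\mu .
\]
The following fact is classical (see \cite{Bo,BT1}).

\begin{lemma}\label{liou}
The solution $u_N$ is global. For every $t\in\R$ and every bounded or nonnegative Borel function $\phi$ on $H^\sigma$,
\begin{equation}\label{fininv}
\int\phi(u_N(t))\,d\rho_N=\int\phi(P_Nu_0)\,d\rho_N .
\end{equation}
\end{lemma}

\begin{proof}
Write $u_N=\sum_{n\le N}(a_n+ib_n)e_n$ and
\[
\E=\frac12\sum_{n\le N}(n\pi)^2(a_n^2+b_n^2)+\frac14\Big\|\sum_{n\le N}a_ne_n\Big\|_4^4 .
\]
Then \eqref{gal} is the system $\dot a_n=-(n\pi)^{-1}\partial_{b_n}\E$, $\dot b_n=(n\pi)^{-1}\partial_{a_n}\E$. It conserves $\E$, whose sublevel sets are bounded, so its flow is global. The vector field is divergence free, so by Liouville's theorem the flow preserves $e^{-\E}\,da\,db$. Up to a constant factor, this measure is the image of $\rho_N$ under $P_N$.
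\end{proof}

With $K_N=P_NK$, the Duhamel formula for \eqref{gal} and its real part are
\begin{equation}\label{duhN}
u_N(t)=P_N\big(S(t)u_0+W[f_N](t)\big),\qquad f_N+K_Nf_N^3=z_N .
\end{equation}

\subsection{Estimates on the measures}

Parts (a) and (b) below come from a standard computation on Gaussian series \cite{AT,BT2}.

\begin{lemma}\label{gauss}
Let $J$ be a compact interval.
\begin{enumerate}
\item[(a)] The sequence $(z_N)$ is Cauchy in $L^p(\mu;L^p(J\times B))$.
\item[(b)] We have $0<G\le1$ $\mu$-almost everywhere, and $G_N\to G$ in $L^1(\mu)$. In particular $\rho\le\mu$, and the two measures have the same null sets.
\item[(c)] There is $C=C(p,J)$ such that, for all $R>0$,
\[
\limsup_{N\to\infty}\rho\big(\|f_N\|_{L^p(J\times B)}>R\big)\le CR^{-p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0\le N<M$. Under $\mu$, for fixed $(t,x)$, the variable $(z_M-z_N)(t,x)$ is a centered Gaussian of variance $\sum_{N<n\le M}(n\pi)^{-2}e_n(x)^2$. By Fubini's theorem and the triangle inequality in $L^{p/2}(B)$,
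\begin{equation}\label{mom}
\int\|z_M(t)-z_N(t)\|_p^p\,d\mu\le C\Big(\sum_{n>N}n^{-2}\|e_n\|_p^2\Big)^{p/2},
\end{equation}
with $C$ depending only on $p$. Integrating over $J$ and using Lemma \ref{series} gives (a).

At $t=0$, \eqref{mom} shows that $\Re P_Nu_0$ converges in $L^p(\mu;L^p(B))$. Comparing coefficients, the limit is $\Re u_0$. This gives (b), because $p>4$ and $\lambda\mapsto e^{-\lambda^4/4}$ is Lipschitz.

Finally, \eqref{fininv}, the bound $\rho_N\le\mu$ and \eqref{mom} give
\[
\int\|f_N\|_{L^p(J\times B)}^p\,d\rho_N=|J|\int\|\Re P_Nu_0\|_p^p\,d\rho_N\le C .
\]
For every Borel set $A$ we have $\rho(A)\le\rho_N(A)+\|G-G_N\|_{L^1(\mu)}$, so (c) follows from Markov's inequality and (b).
\end{proof}

\section{Convergence of the approximate flows}

In this section we fix $p\in(4,6)$ and a compact interval $J\ni0$ of any length. For a function, $\|\cdot\|$ is the norm of $L^p(J\times B)$. For an operator, it is the norm from $L^{p/3}(J\times B)$ to $L^p(J\times B)$.

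\subsection{The Duhamel operator}

The next proposition is an inhomogeneous estimate of Strichartz type. As in \cite[Section 2]{BB}, the time norm is taken before the space norm. Here we apply it to the kernel itself.

\begin{proposition}\label{kernel}
We have $\|K\|<\infty$, and $\|K-K_N\|\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Choose an integer $T\ge1$ with $J\subseteq[-T,T]$. For $0\le N<M$,
\[
(K_M-K_N)g(t,x)=\int_B\int_0^tk(t-\tau,x,y)\,g(\tau,y)\,d\tau\,dy ,
\]
where
\[
k(t,x,y)=\sum_{N<n\le M}\frac{\sin n\pi t}{n\pi}\,e_n(x)e_n(y).
\]
The functions $\sin n\pi t$ are orthogonal on $(-T,T)$, so
\[
m(x,y)^2:=\int_{-T}^Tk(t,x,y)^2\,dt=T\sum_{N<n\le M}\frac{e_n(x)^2e_n(y)^2}{(n\pi)^2}.
\]
For $t\in J$ and $\tau$ between $0$ and $t$, we have $\tau\in J$ and $|t-\tau|\le T$. The time integral is therefore bounded by the convolution of $\mathbf 1_{[-T,T]}|k(\cdot,x,y)|$ with $\mathbf 1_J|g(\cdot,y)|$.

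Let $b=p/(p-2)$, so that $1+\frac1p=\frac1b+\frac3p$. Since $1<b<2$, we have $\|k(\cdot,x,y)\|_{L^b(-T,T)}\le C\,m(x,y)$. Minkowski's inequality, Young's inequality in time and H\"older's inequality in $y$ give
\begin{align*}
\|(K_M-K_N)g(\cdot,x)\|_{L^p(J)}
&\le C\int_Bm(x,y)\,\|g(\cdot,y)\|_{L^{p/3}(J)}\,dy\\
&\le C\,\|m(x,\cdot)\|_q\,\|g\|_{L^{p/3}(J\times B)} .
\end{align*}
Now take the $L^p$ norm in $x$. Since $p,q\ge2$, the triangle inequality holds in $L^{p/2}_xL^{q/2}_y$, and
\[
\|K_M-K_N\|^2\le C\,\|m^2\|_{L^{p/2}_xL^{q/2}_y}\le C\sum_{n>N}n^{-2}\|e_n\|_p^2\|e_n\|_q^2 ,
\]
with $C$ depending only on $p$ and $T$. By Lemma \ref{series}, $(K_N)$ is Cauchy in operator norm. Its limit is $K$, as one sees by comparing coefficients on each $e_n$.
\end{proof}

\subsection{Stability and uniqueness}

For real $f\in L^p(J\times B)$, set $F(f)=f+Kf^3$. The proof of the next lemma is the usual substitute for Gronwall's lemma in space-time norms.

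\begin{lemma}\label{stab}
For every $R>0$ there is $C_R=C(R,p,J)$ such that
\[
\|f-\tilde f\|\le C_R\,\|F(f)-F(\tilde f)\|\qquad\text{whenever }\|f\|,\|\tilde f\|\le R .
\]
\end{lemma}

\begin{proof}
Put $h=f-\tilde f$, $V=f^2+f\tilde f+\tilde f^2$ and $\eta=F(f)-F(\tilde f)$. Then
\[
h=\eta-K(Vh),\qquad\|V\|_{L^{p/2}(J\times B)}\le3R^2 .
\]
We treat positive times; negative times are handled in the same way. Let $L=3R^2\|K\|$, and fix an integer $\ell\ge1$ with $L\ell^{-2/p}\le\frac12$. Cut $J\cap[0,\infty)$ at times $0=t_0\le\dots\le t_\ell$ into $\ell$ intervals that carry equal parts of the integral of $|V|^{p/2}$. On each of them, the $L^{p/2}$ norm of $V$ is at most $3R^2\ell^{-2/p}$.

Let $y_j=\|h\|_{L^p([0,t_j]\times B)}$, which is finite. On $[0,t_j]$ we have
\[
h=\eta-K(\mathbf 1_{[0,t_{j-1}]}Vh)-K(\mathbf 1_{[t_{j-1},t_j]}Vh).
\]
H\"older's inequality therefore gives
\[
y_j\le\|\eta\|+Ly_{j-1}+\tfrac12\,y_j .
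\]
Thus $y_j\le2\|\eta\|+2Ly_{j-1}$. Since $y_0=0$, the claim follows after $\ell$ steps.
\end{proof}

\begin{corollary}\label{uniq}
Two strong solutions with the same datum agree wherever both are defined.
\end{corollary}

\begin{proof}
Let $J\ni0$ be a compact interval on which both are defined. Their real parts $f,\tilde f$ lie in $L^p(J\times B)$ for a common $p\in(4,6)$, and $F(f)=F(\tilde f)$ by \eqref{realduh}. Lemma \ref{stab} gives $f=\tilde f$, and then \eqref{duh} shows that the solutions agree on $J$.
\end{proof}

\subsection{Convergence in measure}

\begin{proposition}\label{cauchy}
For every $\delta>0$, $\rho(\|f_N-f_M\|>\delta)\to0$ as $N,M\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{duhN}, $F(f_N)=z_N+(K-K_N)f_N^3$. Fix $R>0$. On the set where $\|f_N\|\le R$ and $\|f_M\|\le R$, Lemma \ref{stab} gives
\[
\|f_N-f_M\|\le C_R\big(\|z_N-z_M\|+R^3\|K-K_N\|+R^3\|K-K_M\|\big).
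\]
The right-hand side tends to $0$ in $\rho$-measure, by Lemma \ref{gauss}(a), the bound $\rho\le\mu$ and Proposition \ref{kernel}. The complement of that set is controlled by Lemma \ref{gauss}(c). Hence
\[
\limsup_{N,M\to\infty}\rho(\|f_N-f_M\|>\delta)\le2CR^{-p},
\]
and it remains to let $R\to\infty$.
\end{proof}

\section{Invariance of the measure}

\subsection{A set of full measure with global solutions}

Let $\mathcal L$ be the separable Fr\'echet space of real functions that belong to $L^p([-T,T]\times B)$ for all $p<6$ and all $T>0$.

\begin{definition}
Let $\Pi$ be the set of $u_0\in H^\sigma$ for which \eqref{compl} has a global strong solution $u$ with $\Re u\in\mathcal L$. For $u_0\in\Pi$, set $\psi(t)u_0=u(t)$.
\end{definition}

By Corollary \ref{uniq} and \eqref{sob}, $\psi(t)$ is well defined and part (i) of Theorem \ref{main} holds on $\Pi$. If $u$ is such a solution, then so is $u(t_0+\cdot)$, with datum $u(t_0)$. Therefore $\psi(t_0)\Pi\subseteq\Pi$ and $\psi(t)\psi(t_0)=\psi(t+t_0)$. As $\psi(0)$ is the identity, this proves (ii).

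\begin{proposition}\label{full}
There are a sequence $N_j\to\infty$ and a Borel set $\Sigma\subseteq\Pi$ of full measure such that $u_{N_j}(t)\to\psi(t)u_0$ in $H^\sigma$ for all $u_0\in\Sigma$ and all $t\in\R$.
\end{proposition}

\begin{proof}
A sequence that is Cauchy in measure, with values in a Banach space, has a subsequence that converges almost everywhere. Apply Proposition \ref{cauchy} with $p=6-\frac1n$ and $J=[-n,n]$ for each $n\ge1$, and extract diagonally. We obtain $(N_j)$ and a Borel set $\Sigma$ of full measure on which $f_{N_j}$ converges in $\mathcal L$.

Fix $u_0\in\Sigma$, call the limit $f$, and put $u=S(\cdot)u_0+W[f]$. Choose $p$ with $s(p)\ge\sigma$. The continuity of $W$ shows that $u\in C(\R;H^\sigma)$ and that $W[f_{N_j}](t)\to W[f](t)$ in $H^\sigma$ for each $t$. The projections $P_N$ have norm at most $1$ on $H^\sigma$ and converge strongly to the identity. So \eqref{duhN} gives $u_{N_j}(t)\to u(t)$ in $H^\sigma$ for each $t$.

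Taking real parts and comparing coefficients, we find $\Re u=f$. Thus $u$ is a global strong solution with $\Re u\in\mathcal L$. This means that $u_0\in\Pi$ and $u(t)=\psi(t)u_0$.
\end{proof}

In particular $\Pi$ has full measure for $\rho$, and also for $\mu$ by Lemma \ref{gauss}(b).

\subsection{Invariance for all times}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Fix $t\in\R$. On $\Sigma$, the map $\psi(t)$ is a pointwise limit of continuous maps, hence Borel. Let $\phi$ be bounded and continuous on $H^\sigma$. By \eqref{fininv},
\[
\Big|\int\phi(u_N(t))\,d\rho-\int\phi(P_Nu_0)\,d\rho\Big|\le2\sup|\phi|\;\|G-G_N\|_{L^1(\mu)} .
\]
Let $N=N_j\to\infty$. Lemma \ref{gauss}(b), Proposition \ref{full} and dominated convergence give
\[
\int_\Sigma\phi(\psi(t)u_0)\,d\rho(u_0)=\int\phi\,d\rho .
\]
Bounded continuous functions determine finite Borel measures on a metric space, and $\Pi\setminus\Sigma$ is a null set. Hence, for every Borel set $A$, the set $\psi(t)^{-1}(A)\subseteq\Pi$ is $\rho$-measurable and has measure $\rho(A)$. The same holds for every $\rho$-measurable $A$, since such a set lies between two Borel sets of equal measure.

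Finally, if $A\subseteq\Pi$, then $\psi(t)A=\psi(-t)^{-1}(A)$ by (ii). Applying the above with $-t$ in place of $t$ gives $\rho(\psi(t)A)=\rho(A)$.
\end{proof}

\begin{remark}[Uniqueness classes]
In \cite{BT2,dS} the solution is sought in $S(\cdot)u_0+X^s_T$, where $s=\frac32-\frac4p$ and $X^s_T$ is a Strichartz space contained in $C([-T,T];H^s)\cap L^p([-T,T]\times B)$. For $u_0\in\Pi$, \eqref{realduh} and Proposition \ref{kernel} show that $\Re S(\cdot)u_0\in\mathcal L$. Any solution in that class is therefore a strong solution in our sense, so $\psi$ is the flow of those papers. Likewise, by the Sobolev embedding, uniqueness holds in the whole of $S(\cdot)u_0+C(\R;H^s)$ when $\frac34<s<1$.
\end{remark}

\begin{remark}[Borel sets]\label{borel}
The Lusin--Souslin theorem \cite[Theorem 15.1]{Ke} states that a continuous injective map between Polish spaces sends Borel sets to Borel sets. Descriptive set theory is used for a similar purpose in \cite{Xu}.

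Let $\Gamma$ be the set of pairs $(u_0,f)\in H^\sigma\times\mathcal L$ that satisfy \eqref{realduh}. It is closed, as one sees by testing against each $e_n$. For $(u_0,f)\in\Gamma$, the function $S(\cdot)u_0+W[f]$ is a global strong solution with real part $f$. For each $t$, the map $(u_0,f)\mapsto S(t)u_0+W[f](t)$ is continuous on $\Gamma$, and it is injective by (i) and (ii). Its range is $\Pi$, and it sends $\Gamma\cap(A\times\mathcal L)$ onto $\psi(t)A$ for every $A\subseteq\Pi$. Hence $\Pi$ is Borel, and $\psi(t)A$ is Borel whenever $A$ is.
\end{remark}

\end{document}
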